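\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sk}{\mathsf k}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Alfv\'en waves in thin domains]{On Alfv\'en waves in thin domains: the sharp threshold for the vertical shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ideal incompressible magnetohydrodynamics (MHD) near a constant horizontal magnetic field in $\R^2\times(-\delta,\delta)$, with slip boundary conditions. L.~Xu constructed global solutions, with bounds uniform in $\delta$, from data that are small in a weighted anisotropic Sobolev space and whose vertical shear $\p_3z_\pm$ is small too. We determine how large the shear may be.

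(i) For data that are small in an unweighted norm with four derivatives and bounded in the higher norms, any shear of size $O(\log(1/\delta))$ is allowed. The solutions are global, uniformly bounded, and converge to solutions of 2D MHD uniformly in time.

(ii) The threshold is sharp. For any larger order of growth there are data, tending to zero in all these norms, whose solutions do not stay bounded in $H^3$ up to time $1$. Estimates without loss of derivatives hold for bounded shear, and fail as soon as the shear is unbounded.

The first result rests on a ghost weight estimate in which the exponential dependence on the shear does not worsen with the number of derivatives. The second rests on a Kelvin--Helmholtz instability of two Alfv\'en waves that occupy disjoint layers.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns ideal incompressible MHD in the plate $\Omega_\delta=\R^2\times(-\delta,\delta)$, $0<\delta\le1$, near the equilibrium with velocity $v=0$ and magnetic field $b=e_1$. In terms of the Els\"asser perturbations $z_\pm=v\pm(b-e_1)$ and the total pressure $p$, the system with slip boundary conditions is
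\begin{equation}\label{MHD}
\p_tz_\pm\mp\p_1z_\pm+z_\mp\cdot\na z_\pm=-\na p,\qquad \operatorname{div}z_\pm=0,\qquad z_\pm^3|_{\p\Omega_\delta}=0 .
\end{equation}
We write $z=(z_+,z_-)$ and $z_0=z|_{t=0}$. Data are always divergence free and tangent to the boundary. The norm of a pair is the sum of the norms of its members, and the index $h$ refers to the two horizontal components.

All integrals over $\Omega_\delta$ are taken with respect to $\delta^{-1}dx$. The Sobolev norms are adapted to the plate:
\[
D=(\p_1,\p_2,\delta\p_3),\qquad \|f\|_{H^s_\mu}^2=\sum_{|\alpha|\le s}\|\langle x_1\rangle^\mu D^\alpha f\|_{L^2}^2,\qquad H^s=H^s_0 .
\]
Xu \cite[Theorem 1.1]{Xu} proved that, for $N\ge5$ and $1<\mu<\frac43$, the condition
\begin{equation}\label{Xu}
\|z_0\|_{H^{2N}_\mu}+\|\p_3z_0\|_{H^{N+2}_\mu}\le\varepsilon
\end{equation}
gives a global solution, with $\varepsilon$ and the weighted energy estimates independent of $\delta$. (The energy in \cite{Xu} has one more term, which the first one controls by \eqref{z3} below.) The first term in \eqref{Xu} is dictated by scaling, and it permits a vertical shear $\p_3z_0$ of size $\varepsilon/\delta$. The second term is an additional hypothesis. We ask how far it can be relaxed.

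\subsection{Earlier work}
Bardos, Sulem and Sulem \cite{BSS} obtained global small solutions of ideal MHD near a constant field in weighted H\"older spaces. Energy methods were developed by He, Xu and Yu \cite{HXY} and by Cai and Lei \cite{CL}, the latter using Alinhac's ghost weight \cite{Al}. Wei and Zhang treated a strip of fixed width in \cite{WZ1}. In \cite{WZ2} they treated $\R^k\times\mathbb T^{d-k}$ by a comparison principle for local energies. These are results on a fixed domain, for data with small gradient.

The study of fluids in thin domains goes back to Raugel and Sell \cite{RS}; see \cite{MRR} for the Euler equations. For \eqref{MHD}, Xu \cite{Xu} also justified the limit $\delta\to0$ under \eqref{Xu}. Li \cite{Li} later proved rigidity from infinity under the same hypothesis, with a position parameter in the weights. To our knowledge \eqref{Xu} is the best condition known to give estimates uniform in $\delta$.

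In the other direction, unstable shear flows make the hydrostatic equations of non-magnetic fluids ill posed \cite{Re,HKN,BCE}. For \eqref{MHD} the background field is stabilizing, and two localized waves interact essentially for a bounded time. Our aim is to find the size of shear at which instability prevails.

\subsection{Difficulties, key observations and strategy}
We use three ideas from \cite{Xu}: the anisotropic scaling, the reflection formula for the pressure, and the absence of products $\p_3z_+^h\,\p_3z_-^h$ from the vorticity equation. The last one shows that the size $\Lambda$ of the shear is propagated. As in \cite{WZ2}, we bound local energies by integrable profiles that travel with the waves.

In the energy estimate of order $s$, the essential large term is $\p_h^\alpha z_\mp^3\,\p_3z_\pm$ with $|\alpha|=s$. It can be treated in two ways. A ghost weight absorbs it at the price of a factor $e^{C\Lambda}$. Alternatively, incompressibility bounds it by $\delta\Lambda$ times the norm of order $s+1$. Combining the two gives the factor $(\delta\Lambda)^me^{C\Lambda}$ for a loss of $m$ derivatives. To reach every multiple of $\log(1/\delta)$, the constant $C$ must be independent of $s$, although the pressure is nonlocal and the ghost weight is steep. We achieve this by localizing in $x_1$ at the scale $1/\Lambda$.

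For the counterexamples we observe that two waves supported in disjoint horizontal layers form an exact solution, which can be linearly unstable. We build approximate solutions by Grenier's method \cite{Gr}. As in \cite{HKN}, this needs a growth bound proportional to the frequency. We obtain one from a time-dependent form of Howard's estimate \cite{Ho}, written for the displacement of Frieman and Rotenberg \cite{FR}. For nearly piecewise constant profiles this bound is nearly attained.

\subsection{Statement of the main results}
For $y\in\R$ and an integer $s\ge0$, put
\[
|f|_s(y)=\|f\|_{H^s(\Omega_\delta\cap\{|x_1-y|<1\})},\qquad \|f\|_{X^s}=\int_\R|f|_s(y)\,dy .
\]
This norm is translation invariant, and $\|f\|_{H^s}\le C\|f\|_{X^s}\le C_\mu\|f\|_{H^s_\mu}$ for every $\mu>\frac12$. For a pair $f=(f_+,f_-)$ defined on a time interval, set
\[
[f_\pm]_s(u)=\sup_t|f_\pm(t)|_s(u\mp t),\qquad \cN_s(f)=\sum_{+,-}\int_\R[f_\pm]_s(u)\,du .
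\]
Thus $\sup_t\|f(t)\|_{X^s}\le\cN_s(f)$. The size of the initial shear is
\[
\Lambda=\Lambda(z_0)=1+\|\p_3z_0\|_{X^3}.
\]

\subsubsection{Global well-posedness}
\begin{theorem}\label{main}
There are positive constants $\varepsilon_0$, $C_*$ and $B_m$ $(m\ge0)$, independent of $\delta\in(0,1]$, with the following property. Suppose that, for some integer $m\ge0$,
\begin{equation}\label{hyp}
\|z_0\|_{X^4}+B_m(\delta\Lambda)^me^{C_*\Lambda}\|z_0\|_{X^{4+m}}\le\varepsilon_0 .
\end{equation}
Then \eqref{MHD} has a unique solution $z\in C([0,\infty);H^4)$. It satisfies $\cN_4(z)\le C\varepsilon_0$ and $\cN_3(\p_3z)\le C\Lambda$. Moreover, for all integers $s\ge4$ and $k\ge0$,
\begin{equation}\label{est}
\cN_s(z)\le C_{s,k}\Bigl(\|z_0\|_{X^s}+(\delta\Lambda)^ke^{C_*\Lambda}\|z_0\|_{X^{s+k}}\Bigr).
\end{equation}
\end{theorem}

With $m=k=0$, the shear may have any fixed size and no derivative is lost. With $m,k>C_*K$, it may be as large as $K\log(1/\delta)$. For small shear, weights propagate as well.

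\begin{corollary}\label{weights}
Let $\frac12<\mu<\frac32$ and $3\le r<s$. There is $\varepsilon=\varepsilon(s,\mu)>0$ such that, if $\mathcal E_0:=\|z_0\|_{H^s_\mu}+\|\p_3z_0\|_{H^r_\mu}\le\varepsilon$, then the solution is global and
\[
\bigl\|\langle u\rangle^\mu\bigl([z_\pm]_s+[\p_3z_\pm]_r\bigr)\bigr\|_{L^2(\R)}\le C_{s,\mu}\,\mathcal E_0 .
\]
\end{corollary}

For $\mu>1$ the left side dominates the weighted energies and fluxes of \cite{Xu}. Hence the case $s=2N$, $r=N+2$ contains \cite[Theorem 1.1]{Xu}.

\subsubsection{The two-dimensional limit}
Let $M_\delta$ denote the average in $x_3$.

\begin{theorem}\label{limit}
Assume \eqref{hyp}. The solution $\bar z$ of 2D MHD with datum $M_\delta z_0^h$ is global. Regarded as a solution of \eqref{MHD} independent of $x_3$, it satisfies
\[
\cN_s(z-\bar z)\le C(\delta\Lambda)^{1-s/4}\quad(0\le s\le3),\qquad \cN_2(\delta^{-1}z^3)\le C\delta\Lambda .
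\]
\end{theorem}

\subsubsection{Sharpness}
\begin{theorem}\label{sharp}
{\rm(i)} There is $c>0$ with the following property. For $n\ge5$ and $A_n\le A\le c\log(1/\delta)$, where $A_n$ depends only on $n$, there is a smooth datum with a global solution such that
\[
\|z_0\|_{H^n_2}\le e^{-cA},\qquad \|\p_3z_0\|_{H^{n-1}_2}\le C_nA,\qquad \sup_{0\le t\le1}\|\p_2^nz(t)\|_{L^2}\ge e^{cA}.
\]

{\rm(ii)} For every $n\ge4$ there is $K_n$ such that, for all sufficiently small $\delta$, there is a datum $z_0\in\bigcap_sH^s_2$ with
\[
\|z_0\|_{H^n_2}\le K_n\delta\log(1/\delta),\qquad \|\p_3z_0\|_{H^n_2}\le K_n\log(1/\delta),
\]
for which either there is no solution in $C([0,1];H^3)$, or
\[
\sup_{0\le t\le1}\|\p_2^3z(t)\|_{L^2}\ge\delta^{-1/2}.
\]
\end{theorem}

By (i), the exponential in \eqref{est} is necessary. In particular, the estimate of \cite{Xu} becomes false if the second term in \eqref{Xu} is dropped, or is allowed to grow as $\delta\to0$, however slowly. Part (ii) and Theorem \ref{main} identify the threshold.

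\begin{corollary}\label{threshold}
Let numbers $\Lambda_\delta\ge1$ be given. Consider families of data $(z_0^\delta)$ that are bounded in every $X^s$ and satisfy $\|z_0^\delta\|_{X^4}\le\varepsilon_0/2$ and $\Lambda(z_0^\delta)\le\Lambda_\delta$.

If $\Lambda_\delta=O(\log(1/\delta))$ as $\delta\to0$, then every such family has global solutions for small $\delta$, and each $\cN_s(z^\delta)$ is bounded uniformly in $\delta$. Otherwise there is such a family, tending to zero in every $X^s$, whose solutions fail to exist or fail to be bounded in $C([0,1];H^3)$ as $\delta\to0$.
\end{corollary}

\begin{remark}
The threshold concerns uniform control. We do not prove blow-up, and we do not know whether solutions above the threshold remain smooth for fixed $\delta$. We do not claim that the regularity $X^4$ is optimal.
\end{remark}

\noindent{\bf Notation.} In Sections 2--4, $C$ denotes absolute constants, and subscripts show any dependence on parameters. No constant depends on $\delta$ or on the time interval. We write $\|\cdot\|$ for the $L^2$ norm and $D^sf=(D^\alpha f)_{|\alpha|=s}$. We set $\sk(y)=\langle y\rangle^{-2}$ and $\cK g=g+\sk*g$. Note that $\sk*\sk\le C\sk$.

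\section{Localization, the pressure and a ghost weight lemma}

\subsection{Localized norms}
Fix $\phi,\psi\in C_c^\infty(\R;[0,1])$, supported in $(-1,1)$ and $(-3,3)$, and equal to $1$ on $[-\frac12,\frac12]$ and $[-2,2]$ respectively. For $L\ge3$ and $y\in\R$, put
\[
\phi_y=\phi(L(x_1-y)),\qquad\psi_y=\psi(L(x_1-y)),\qquad Q=\Omega_\delta\cap\{|x_1-y|<3/L\}.
\]
For each $\theta\in[0,1)$, the sets $\{\phi_{y'}=1\}$ with $y'\in L^{-1}(\mathbb Z+\theta)$ cover $\Omega_\delta$. Averaging over $\theta$ gives
\begin{equation}\label{cover}
\|f\|_{L^2(|x_1-y|<R)}\le L\int_{|y'-y|\le R+1/L}\|\phi_{y'}f\|\,dy' .
\end{equation}
In the same way $|f|_s(y)\le\int_{y-1}^{y+1}|f|_s$, so that
\begin{equation}\label{sup}
\sup_u\,[f_\pm]_s(u)\le\|[f_\pm]_s\|_{L^1}.
\end{equation}
The separation of the two waves enters through the inequality
\begin{equation}\label{sep}
\int_0^T\!\!\int_\R g_+(y+t)\,g_-(y-t)\,dy\,dt\le\tfrac12\|g_+\|_{L^1}\|g_-\|_{L^1}.
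\end{equation}

\begin{lemma}
Let $\|f\|_{n,Q}=\sum_{j\le n}L^{n-j}\|D^jf\|_{L^2(Q)}$. For $|\beta|+|\gamma|\le n$ and $\kappa>0$,
\begin{align}
L^{n-|\beta|-|\gamma|}\|D^\beta f\,D^\gamma g\|_{L^2(Q)}&\le C_n\bigl(\|f\|_{L^\infty(Q)}\|g\|_{n,Q}+\|g\|_{L^\infty(Q)}\|f\|_{n,Q}\bigr),\label{moser}\\
L\|f\|_{n-1,Q}&\le\kappa\|D^nf\|_{L^2(Q)}+C_{n,\kappa}L^n\|f\|_{L^2(Q)}.\label{interp}
\end{align}
\end{lemma}
\begin{proof}
In the variables $(x_h,x_3/\delta)$, divide $Q$ into boxes with sides comparable to $1/L$. Dilate each box to unit size, apply the usual Moser and interpolation inequalities, and sum the squares.
\end{proof}

For a divergence free field $z$ tangent to the boundary, put $\tilde z=(z^h,\delta^{-1}z^3)$. Then $z\cdot\na=\tilde z\cdot D$ and $D_3\tilde z^3=-\na_h\cdot z^h$. By Poincar\'e's inequality in $x_3$, on any set $\{x_1\in I\}$,
\begin{equation}\label{z3}
\|D^\alpha\tilde z^3\|\le C\|D^{|\alpha|+1}z\|\ \ \text{if }\alpha_3=0,\qquad \|D^\alpha\tilde z^3\|\le C\|D^{|\alpha|}z\|\ \ \text{if }\alpha_3\ge1 .
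\end{equation}
We abbreviate $c_\pm=|z_\pm|_4(y)$ and $\ell_\pm=|\p_3z_\pm|_3(y)$. Sobolev's inequality and \eqref{z3} give, on $Q$,
\begin{equation}\label{sob}
|z_\pm|+|D\tilde z_\pm|+|D^2z_\pm|\le Cc_\pm,\qquad|\p_3z_\pm|\le C\ell_\pm,\qquad\delta\ell_\pm\le c_\pm .
\end{equation}

\subsection{The pressure}
\begin{lemma}\label{pressure}
Let $G^{ij}$ be a sum of products $f^ig^j$ of divergence free $H^3$ fields tangent to the boundary. Let $F=\p_i\p_jG^{ij}$, and let $p$ solve $-\Delta p=F$, $\p_3p|_{\p\Omega_\delta}=0$, $\na p\in L^2$.
\begin{itemize}
\item[(a)] One can write $p=p_1+p_2$ with $\|p_1\|+\|\phi_y\na p_2\|\le CL^2\,\cK|G|_0(y)$.
\item[(b)] One can write $\na^2p=\na^2p'+\na^2p''$ with
\[
\|\na^2p'\|_{H^n}\le C_n\|F\|_{n,Q}\quad(n\ge0),\qquad\|\phi_y\na^np''\|\le C_nL^{n+1}\,\cK|G|_0(y)\quad(n\ge2).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Extend horizontal components evenly and vertical components oddly across the boundary, so that everything is $4\delta$-periodic in $x_3$. The boundary conditions imply that $F=\p_i\p_jG^{ij}$ still holds, with $F$ extended evenly. Define
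\[
p_1=-\Delta^{-1}\p_i\p_j(\psi_yG^{ij}),\qquad p_2=p-p_1,\qquad p'=-\Delta^{-1}(\psi_yF),\qquad p''=-\Delta^{-1}((1-\psi_y)F).
\]
Only derivatives of order at least two of $p'$ and $p''$ are used.

Plancherel's theorem gives $\|p_1\|\le C|G|_0(y)$ and $\|\na^2D^\alpha p'\|=\|D^\alpha(\psi_yF)\|$ for $\alpha_3=0$. For $\alpha_3\ge1$ we argue by induction on $\alpha_3$, using $\delta\le1$ and the identities
\[
D_3\p_i\p_jp'=\delta\,\p_i\p_3\p_jp'\quad(i\le2),\qquad\p_3^2p'=-\psi_yF-\Delta_hp'.
\]
This gives $\|\na^2p'\|_{H^n}\le C_n\|\psi_yF\|_{H^n}\le C_n\|F\|_{n,Q}$.

After Fourier transform in $(x_2,x_3)$, with dual variable $\xi$, the operator $-\Delta^{-1}$ has kernel $(2|\xi|)^{-1}e^{-|\xi|d}$, where $d=|x_1-x_1'|$. For $j\ge1$ and $d>0$, the kernel of $\na^j\Delta^{-1}$ is therefore at most $C_j|\xi|^{j-1}e^{-|\xi|d}\le C_jd^{1-j}$. The supports of $\phi_y$ and $1-\psi_y$ are at distance at least $1/L$. In the formula for $\na^np''$, move the two derivatives from $G$ onto the product of the kernel with $1-\psi_y$. The resulting kernel is at most $C_nL^{n+1}\langle x_1'-y\rangle^{-2}$, uniformly in $\xi$. The kernel of $\na p_2$ obeys the same bound with $n=1$. Minkowski's inequality and Plancherel's theorem in $(x_2,x_3)$ give the remaining estimates.
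\end{proof}

\subsection{A ghost weight lemma}
Let $\cM g(y)$ be the average of $g$ over $[y-4/L,y+4/L]$.

\begin{lemma}\label{ghost}
Let $a_\pm\ge0$ be bounded on $[0,T]\times\R$. Suppose that, in the integrated sense along the lines $y\pm t=\mathrm{const}$,
\[
(\p_t\mp\p_y)a_\pm\le R+f,\qquad R=\gamma_+(y+t)\cM a_-+\gamma_-(y-t)\cM a_+ .
\]
Here $f\ge0$, $0\le\gamma_\pm\le L/20$, and $\Gamma=\|\gamma_+\|_{L^1}+\|\gamma_-\|_{L^1}<\infty$. Then
\[
\sum_{+,-}\int_\R\sup_ta_\pm(t,u\mp t)\,du\le Ce^{3\Gamma}I,\qquad I=\sum_{+,-}\|a_\pm(0)\|_{L^1}+\|f\|_{L^1_{t,y}}.
\]
\end{lemma}
\begin{proof}
Set
\[
q=3\int_{-\infty}^{y+t}\cM\gamma_++3\int_{y-t}^\infty\cM\gamma_-,\qquad R'=(\cM\gamma_+)(y+t)\,a_-+(\cM\gamma_-)(y-t)\,a_+ .
\]
Then $0\le q\le3\Gamma$ and $(\p_t\mp\p_y)q=6(\cM\gamma_\mp)(y\mp t)$. Since $|\p_yq|\le3L/20$, the weight $e^{-q}$ changes by a factor less than $2$ over a distance $4/L$. The symmetry of $\cM$ therefore gives
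\[
\int R\,dy=\int R'\,dy,\qquad\int e^{-q}R\,dy\le2\int e^{-q}R'\,dy .
\]
These quantities are bounded in $t$. Multiply the two inequalities by $e^{-q}$, integrate, and add:
\[
6\iint e^{-q}R'\le2I+2\iint e^{-q}R\le2I+4\iint e^{-q}R'.
\]
Hence $\iint R\le e^{3\Gamma}I$. Integrating the original inequalities along the lines finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{weights}}

We use the classical local theory. For fixed $\delta$ and $z_0\in H^s$, $s\ge3$, there is a unique solution in $C([0,T];H^s)$ for some $T>0$, and it continues in $H^s$ as long as its $H^3$ norm stays bounded. See \cite{Sch,Sec} for bounded domains; the energy method applies in the same way to a slab.

If $\p_tf-\p_1f+z_-\cdot\na f=g$, then $\p_y\phi_y=-\p_1\phi_y$ and the boundary condition give
\begin{equation}\label{basic}
\tfrac12(\p_t-\p_y)\|\phi_yf\|^2=\int z_-^1\,\phi_y\p_1\phi_y\,|f|^2+\int\phi_y^2\,f\cdot g .
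\end{equation}
By Friedrichs' lemma this holds for $f\in C_tL^2$ and $g\in L^1_tL^2$. The first term on the right is at most $CLc_-\|f\|_{L^2(Q)}\|\phi_yf\|$. There is a symmetric identity for the other wave, and we give the details for $z_+$ only. All differential inequalities below are meant in the integrated sense.

\subsection{Local estimates for differences and for the vorticity}
\begin{lemma}\label{low}
Let $L=3$.

{\rm(a)} Let $\bar z$ be a solution independent of $x_3$, possibly zero. Put $w=z-\bar z$ and $\bar c_\pm=|\bar z_\pm|_4$. Then
\[
(\p_t\mp\p_y)\|\phi_yw_\pm\|\le C\cK\bigl((c_++\bar c_+)|w_-|_0+(c_-+\bar c_-)|w_+|_0\bigr).
\]

{\rm(b)} Let $r\ge3$, $j_\pm=\operatorname{curl}z_\pm$ and $g_\pm^2=\sum_{|\alpha|\le r}\|\phi_yD^\alpha j_\pm\|^2$. Then
\[
(\p_t\mp\p_y)g_\pm\le C_r\bigl(|z_+|_{r+1}|z_-|_{r+1}+|z_+|_{r+1}|\p_3z_-|_r+|z_-|_{r+1}|\p_3z_+|_r\bigr).
\]
\end{lemma}
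\begin{proof}
(a) We have
\[
\p_tw_+-\p_1w_++z_-\cdot\na w_+=-w_-\cdot\na\bar z_+-\na q,
\]
where $q$ is associated with $G=w_+\otimes z_-+\bar z_+\otimes w_-$ as in Lemma \ref{pressure}. Since $\p_3\bar z=0$, we have $|\na\bar z_+|\le C\bar c_+$ on $Q$. Use \eqref{basic} and Lemma \ref{pressure}(a), together with $\int\phi_y^2w_+\cdot\na q_1=-\int q_1w_+^1\p_1(\phi_y^2)$.

(b) The vorticity satisfies
\[
\p_tj_+-\p_1j_++\tilde z_-\cdot Dj_+=-\na z_-^k\times\p_kz_+ .
\]
The first factor on the right contains $\p_3z_-^h$ only if $k\ne3$, and the second contains $\p_3z_+^h$ only if $k=3$. Since $\p_3z^3=-\na_h\cdot z^h$, every product has a factor of the form $\na_hz$. As $H^r$ is an algebra, the right side obeys the stated bound. For $|\alpha|\le r$, the usual commutator estimate and \eqref{z3} give
\[
\bigl|[D^\alpha,\tilde z_-\cdot D]j_+\bigr|_0\le C_r|\tilde z_-|_r|j_+|_r\le C_r|z_-|_{r+1}\bigl(|z_+|_{r+1}+|\p_3z_+|_r\bigr).
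\]
Now apply \eqref{basic}.
\end{proof}

Directly from the definition of the curl, we also have
\begin{equation}\label{curl}
|\p_3z_\pm|_r\le C\bigl(|j_\pm|_r+|z_\pm|_{r+1}\bigr).
\end{equation}

\subsection{The local estimate of top order}
In the next statement it is essential that $C_1$ does not depend on $s$.

\begin{proposition}\label{top}
Let $s\ge4$, $L\ge3$ and $a_\pm=\|\phi_yD^sz_\pm\|$. Both $(\p_t-\p_y)a_+$ and $(\p_t+\p_y)a_-$ are bounded above by
\begin{equation}\label{topineq}
\begin{split}
\sum_{+,-}\Bigl\{&(C_1L+C_s)\,c_\pm\|D^sz_\mp\|_{L^2(Q)}+C_sL^{s+2}\,\cK(c_\pm|z_\mp|_0)\\
&+\ell_\pm\bigl(C_1\|D^sz_\mp^3\|_{L^2(Q)}+C_sL^s|z_\mp^3|_0\bigr)\Bigr\},
\end{split}
\end{equation}
where $C_1$ is an absolute constant.
\end{proposition}
\begin{proof}
Apply \eqref{basic} to $f=D^sz_+$, whose source has components $-[D^\alpha,\tilde z_-\cdot D]z_+-D^\alpha\na p$, $|\alpha|=s$. We divide all contributions by $a_+$. The first term of \eqref{basic} then contributes $CLc_-\|D^sz_+\|_{L^2(Q)}$. Put
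\[
\mathcal R=c_+\|z_-\|_{s,Q}+c_-\|z_+\|_{s,Q}.
\]
By \eqref{interp}, any contribution bounded by $C_s\mathcal R$ is acceptable.

{\bf Step 1. The commutator.} Its terms are multiples of $D^\beta\tilde z_-\cdot DD^{\alpha-\beta}z_+$ with $0<\beta\le\alpha$. If $\beta\ne\alpha$, such a term is a product of derivatives of $D\tilde z_-$ and $D^2z_+$, of total order $s-2$. By \eqref{moser}, \eqref{z3} and \eqref{sob}, it is bounded by $C_s\mathcal R$.

The term with $\beta=\alpha$ has coefficient one and equals
\[
D^\alpha z_-^h\cdot\na_hz_++D^\alpha z_-^3\,\p_3z_+ .
\]
The first part is bounded by $C_s\mathcal R$. Summed in $\ell^2$ over $\alpha$, the second is at most $C\ell_+\|D^sz_-^3\|_{L^2(Q)}$.

{\bf Step 2. The source of the pressure.} Here $G=z_+\otimes z_-$ and
\[
F=\sum_{i,j\le2}\p_jz_+^i\p_iz_-^j+(\na_h\cdot z_+^h)(\na_h\cdot z_-^h)+\p_3z_+^h\cdot\na_hz_-^3+\p_3z_-^h\cdot\na_hz_+^3 .
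\]
We use \eqref{moser} and \eqref{sob}. For the last two products, note that $|\na_hz_\mp^3|\le C\delta c_\mp$ and $\delta\|\p_3z_\pm\|_{n,Q}\le\|z_\pm\|_{n+1,Q}$. We obtain
\begin{equation}\label{F}
\|F\|_{n,Q}\le C_n\sum_{+,-}\bigl(c_\pm\|z_\mp\|_{n+1,Q}+\ell_\pm\|z_\mp^3\|_{n+1,Q}\bigr).
\end{equation}

{\bf Step 3. The pressure terms.} Decompose $p$ as in Lemma \ref{pressure}(b). The part $p''$ contributes at most $C_sL^{s+2}\cK(c_+|z_-|_0)$. If $\alpha_3\ge1$, then \eqref{F} and $\delta\ell_\pm\le c_\pm$ give
\[
\|D^\alpha\na p'\|\le\delta\|\na^2p'\|_{H^{s-1}}\le C_s\delta\|F\|_{s-1,Q}\le C_s\mathcal R .
\]
If $\alpha_3=0$, then $D^\alpha z_+$ is divergence free and tangent to the boundary. Hence
\[
\Bigl|\int\phi_y^2\,D^\alpha z_+\cdot\na D^\alpha p'\Bigr|=2\Bigl|\int\phi_y\p_1\phi_y\,D^\alpha z_+^1\,D^\alpha p'\Bigr|\le C_sL\,a_+\|F\|_{s-2,Q}.
\]
By \eqref{F}, these terms contribute at most
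\[
C_s\mathcal R+C_s\sum_{+,-}\ell_\pm L\|z^3_\mp\|_{s-1,Q}.
\]
Finally, \eqref{interp} with $\kappa=1/C_s$ bounds the last sum, including its factor $C_s$, by
\[
\sum_{+,-}\ell_\pm\bigl(\|D^sz^3_\mp\|_{L^2(Q)}+C_s'L^s|z^3_\mp|_0\bigr).\qedhere
\]
\end{proof}

\subsection{The a priori estimates}
On a fixed interval $[0,T]$ we write $\cN_s=\cN_s(z)$ and $\cS=\cN_3(\p_3z)$.

\begin{proposition}\label{apriori}
There is an absolute constant $\varepsilon_1\in(0,1]$ such that, if $\cN_4\le\varepsilon_1$, then for all $s\ge4$
\begin{align}
\cS&\le C\Lambda,\label{A1}\\
\cN_s&\le C_se^{C\cS}\|z_0\|_{X^s},\label{A2}\\
\cN_s&\le C_s\bigl(\|z_0\|_{X^s}+\delta\cS\,\cN_{s+1}\bigr).\label{A3}
\end{align}
If also $\bar z$ is a solution independent of $x_3$ with $\cN_4(\bar z)\le\varepsilon_1$, then
\begin{equation}\label{A4}
\cN_0(z-\bar z)\le C\|z_0-\bar z_0\|_{X^0}.
\end{equation}
\end{proposition}
\begin{proof}
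{\bf Step 1. Proof of \eqref{A4} and \eqref{A1}.} Integrate the inequalities of Lemma \ref{low} along the lines $y\pm t=u$, take the supremum in $t$, and integrate in $u$. By \eqref{cover}, \eqref{sep} and \eqref{curl},
\begin{align*}
\cN_0(w)&\le C\|w(0)\|_{X^0}+C\bigl(\cN_4+\cN_4(\bar z)\bigr)\cN_0(w),\\
\cS&\le C(\Lambda+\cN_4)+C\cN_4(\cN_4+\cS).
\end{align*}
The left sides are finite, since $\cN_0(w)\le2\varepsilon_1$ and $\cS\le\cN_4/\delta$. For small $\varepsilon_1$ this proves both estimates. Taking $\bar z=0$ gives $\cN_0\le C\|z_0\|_{X^0}$.

{\bf Step 2. Proof of \eqref{A2}.} By \eqref{cover}, $\|D^sz_\pm\|_{L^2(Q)}\le8\cM a_\pm$. Thus \eqref{topineq} has the form required in Lemma \ref{ghost}, with
\[
\gamma_\pm=8(C_1L+C_s)[z_\pm]_4+8C_1[\p_3z_\pm]_3,\qquad\|f\|_{L^1_{t,y}}\le C_s'L^{s+2}(\cN_4+\cS)\cN_0 .
\]
Require $\varepsilon_1\le(480C_1)^{-1}$ and choose $L=3+480(C_s+C_1\cS)$. Then \eqref{sup} gives $\gamma_\pm\le\Gamma\le L/20$. We apply Lemma \ref{ghost}, and return to unit intervals by \eqref{cover} and the interpolation inequality $|z|_s\le C_s(|D^sz|_0+|z|_0)$. The result is
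\[
\cN_s\le C_sL^{s+4}e^{3L/20}\bigl(\|z_0\|_{X^s}+\cN_0\bigr)\le C_s'e^{L}\|z_0\|_{X^s}.
\]
This is \eqref{A2}, with $C=480C_1$.

{\bf Step 3. Proof of \eqref{A3}.} Now take $L=3+480C_s$ and $\gamma_\pm=8(C_1L+C_s)[z_\pm]_4$. By \eqref{z3}, the terms of \eqref{topineq} containing $\ell_\pm$ are at most $C_s'\delta\ell_\pm|z_\mp|_{s+1}$. We include them in $f$, so that
\[
\|f\|_{L^1_{t,y}}\le C_s'(\cN_0+\delta\cS\,\cN_{s+1}).
\]
Lemma \ref{ghost} gives \eqref{A3} as in Step 2.
\end{proof}

\subsection{End of the proofs}
Let $3\le r<s$. Put $h_\pm=|z_\pm|_s+|\p_3z_\pm|_r$ and $H_\pm(u)=\sup_th_\pm(t,u\mp t)$. When $L=3$ and $\bar z=0$, all right sides in Lemma \ref{low} and Proposition \ref{top} are at most $C_s\cK(h_+h_-)$. By \eqref{cover} and \eqref{curl},
\begin{equation}\label{H}
H_\pm(u)\le C_s\bigl(\sk*h_\pm(0)\bigr)(u)+C_s\int_0^T\bigl(\sk*(h_+h_-)\bigr)(t,u\mp t)\,dt .
\end{equation}
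If $z\in C([0,T];H^s)$, then $h_\pm\in L^\infty_tL^2_y$, so $h_+h_-\in L^1_{t,y}$. Hence $H_\pm\in L^1$ whenever $z_0\in X^s$. By dominated convergence, $\cN_s$ and $\|H_\pm\|_{L^1}$ are continuous functions of $T$ during the lifespan.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\cN_4\le\varepsilon_1$ on $[0,T]$. Let $k\ge1$ and $z_0\in X^{s+k}$. Interpolation on unit intervals and H\"older's inequality give $\cN_{s+1}\le C_{s,k}\cN_s^{1-1/k}\cN_{s+k}^{1/k}$. Insert this in \eqref{A3} and use Young's inequality, \eqref{A1} and \eqref{A2}. We get
\begin{equation}\label{final}
\cN_s\le C_s\|z_0\|_{X^s}+C_{s,k}(\delta\Lambda)^ke^{C_*\Lambda}\|z_0\|_{X^{s+k}},
\end{equation}
with $C_*$ absolute. For $k=0$ this follows directly from \eqref{A1} and \eqref{A2}.

Take $s=4$, $k=m$ and $B_m=C_{4,m}$. Then \eqref{hyp} gives $\cN_4\le C\varepsilon_0\le\varepsilon_1/2$, provided $\varepsilon_0$ is a small absolute constant. By continuity the assumption $\cN_4\le\varepsilon_1$ holds throughout the lifespan, so the solution is global. The stated bounds are \eqref{A1} and \eqref{final}.
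\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
From \eqref{H} we get
\[
H_\pm\le C_s\,\sk*\bigl(h_\pm(0)+\|H_\mp\|_{L^1}H_\pm\bigr).
\]
Since $\mu>\frac12$, we have $\|h_\pm(0)\|_{L^1}\le C_\mu\mathcal E_0$. A continuity argument gives global existence and $\|H_\pm\|_{L^1}\le C_{s,\mu}\mathcal E_0$. Iterating the displayed inequality then bounds $H_\pm$ by a Neumann series of convolutions applied to $h_\pm(0)$. For small $\mathcal E_0$ this series converges in $L^2(\langle u\rangle^{2\mu}du)$. Indeed, for $\frac12<\mu<\frac32$,
\[
\|\langle u\rangle^\mu\,\sk*g\|_{L^2}\le C\|\sk\|_{L^1}\|\langle u\rangle^\mu g\|_{L^2}+C\|\langle u\rangle^\mu\sk\|_{L^2}\|g\|_{L^1}\le C_\mu\|\langle u\rangle^\mu g\|_{L^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{limit}}

The datum $\bar z_0=(M_\delta z_0^h,0)$ is divergence free, and $\|\bar z_0\|_{X^4}\le\varepsilon_0$. The local 2D solution solves \eqref{MHD} and has $\cS=0$. By \eqref{A2} and the continuity argument above, it is global and $\cN_4(\bar z)\le C\varepsilon_0\le\varepsilon_1$, after decreasing $\varepsilon_0$ if necessary.

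Poincar\'e's inequality in $x_3$ gives $\|z_0-\bar z_0\|_{X^0}\le C\delta\Lambda$. Hence $\cN_0(z-\bar z)\le C\delta\Lambda$ by \eqref{A4}. Interpolation with $\cN_4(z-\bar z)\le2\varepsilon_1$ gives the first estimate.

Since $\na_h\cdot M_\delta z^h=0$, we have $D_3(\delta^{-1}z^3)=-\na_h\cdot(z^h-M_\delta z^h)$. Two more applications of Poincar\'e's inequality yield
\[
|\delta^{-1}z^3|_2\le C|z^h-M_\delta z^h|_3\le C\delta|\p_3z|_3 .
\]
The second estimate now follows from \eqref{A1}.\qed

\section{Proof of Theorem \ref{sharp} and Corollary \ref{threshold}}

\subsection{Rescaling and an exact solution}
Throughout this section $A$ is large, $A\le K\log(1/\delta)$ for a fixed $K$, and $\delta$ is small. A parameter $\epsilon\in(0,\frac1{10}]$ is fixed, and constants may depend on it. Put
\[
h=\delta A,\qquad\tau=At,\qquad y=x/\delta,\qquad z(t,x)=h\,u(\tau,y).
\]
Then $u$ solves, in the fixed slab $\Omega_1$,
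\begin{equation}\label{resc}
\p_\tau u_\pm\mp h^{-1}\p_1u_\pm+\mathbb P(u_\mp\cdot\na u_\pm)=0 .
\end{equation}
Here $\mathbb P$ is the Leray projector. It is bounded on $H^m(\Omega_1)$ and commutes with horizontal translations. We write $\nn{\cdot}_m$ for the usual norm of $H^m(\Omega_1)$, and $\Pi$ for the projection onto horizontal frequencies with $|k_2|\ge\frac12$. Then
\begin{equation}\label{back}
\|\p_2^sz(t)\|\ge2^{-s}A\,\delta^{2-s}\nn{\Pi u(\tau)}_0 .
\end{equation}
If a divergence free, tangent pair $u^a$ solves \eqref{resc} up to a residual $R$, the usual energy estimate gives
\begin{equation}\label{ws}
\frac d{d\tau}\nn{u-u^a}_0\le\|\na u^a\|_{L^\infty}\nn{u-u^a}_0+\nn R_0 .
\end{equation}

Choose $\chi\in C_c^\infty(\R^2;[0,1])$ with $\chi=1$ for $|x_h|\le2$ and $|x_h||\na\chi|\le\epsilon/2$. Put $V=(-\p_2,\p_1)(x_1\chi)$. Then $V=e_2$ for $|x_h|\le2$, and $|V|\le1+\epsilon/2$. Let $V_\delta$ be a smooth truncation of $V$ to frequencies at most $\delta^{-1/2}$. It is divergence free, and $V_\delta-V=O(\delta^N)$ in every Schwartz seminorm, for every $N$.

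Let $U_+\in C_c^\infty((0,1);[0,2])$, to be chosen below, and put $U_-(y_3)=-U_+(-y_3)$. The supports of $U_+$ and $U_-$ are disjoint. Therefore the horizontal fields
\[
u^0_\pm=U_\pm(y_3)\,V_\delta(\delta y_1\pm\tau/A,\ \delta y_2)
\]
solve \eqref{resc} exactly, with zero pressure. Their horizontal frequencies are at most $\delta^{1/2}$, so $\Pi u^0=0$. All their spatial derivatives are bounded, and
\begin{equation}\label{base}
\tfrac12|u^0_++u^0_-|\le1+\epsilon,\qquad|\na_hu^0|\le C\delta,\qquad|\p_\tau u^0|\le C/A .
\end{equation}

Define
\[
T_\pm=\p_\tau+(\pm h^{-1}e_1+u^0_\pm)\cdot\na,\qquad\cT_\pm X=T_\pm X-X\cdot\na u^0_\pm .
\]
The linearized system, with divergence free and tangent $w_\pm$ and $f_\pm$, is
\begin{equation}\label{lin}
T_\mp w_\pm+w_\mp\cdot\na u^0_\pm+\na q=f_\pm .
\end{equation}
The pressure is the same in both equations, because the Lie bracket of two divergence free tangent fields is again such a field. Since $T_\mp u^0_\pm=0$, the vector fields $T_+$ and $T_-$ commute. So do the corresponding Lie derivatives $\cT_+$ and $\cT_-$. For the same reason, for any field $X$,
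\begin{equation}\label{FR}
T_\mp\cT_\pm X+(\cT_\mp X)\cdot\na u^0_\pm=T_+T_-X .
\end{equation}

\subsection{An unstable wave packet}
\begin{lemma}\label{packet}
One can choose $U_+$ and $c_1>0$, depending only on $\epsilon$, so that the following holds. There is a real solution $w^\flat$ of \eqref{lin}, with a forcing $f^\flat$, whose horizontal frequencies lie within $Ch$ of $(0,\pm1)$. For $0\le\tau\le A$ it satisfies
\begin{gather*}
\nn{w^\flat}_0\ge ce^{(1-\epsilon)\tau},\qquad\nn{w^\flat}_m\le C_me^{2\tau},\qquad\nn{\langle\delta y_1\rangle^2\na^mw^\flat(0)}_0\le C_m,\\
\nn{f^\flat}_0\le Ce^{-c_1A+2\tau}.
\end{gather*}
\end{lemma}
\begin{proof}
{\bf Step 1. Normal modes.} We first replace $u^0_\pm$ by the parallel flows $U_\pm(y_3)e_2$, for which \eqref{FR} also holds. For $k\in\R^2\setminus\{0\}$, put
\[
\kappa=k_1/h,\qquad a^2=k_1^2+k_2^2,\qquad H=(\omega-\kappa-k_2U_+)(\omega+\kappa-k_2U_-).
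\]
Suppose that
\begin{equation}\label{ode}
(H\zeta')'=a^2H\zeta\quad\text{on }(-1,1),\qquad\zeta(\pm1)=0,
\end{equation}
and define
\[
X=e^{ik\cdot y_h-i\omega\tau}\bigl(ia^{-2}\zeta'k,\ \zeta\bigr),\qquad q=e^{ik\cdot y_h-i\omega\tau}a^{-2}H\zeta' .
\]
Then $X$ is divergence free and tangent, and $T_+T_-X+\na q=-HX+\na q=0$. By \eqref{FR}, $w_\pm=\cT_\pm X$ solves the homogeneous linearized system around the parallel flows.

Let $E(\omega)=\zeta(1)$, where $\zeta$ solves the differential equation with $\zeta(-1)=0$ and $(H\zeta')(-1)=1$. Take $(\kappa,k_2,a^2)=(-1,1,1)$. For the step profile $U_+=2\cdot\mathbf 1_{(0,1)}$, we have $H=(\omega-1)^2$ on $(0,1)$ and $H=(\omega+1)^2$ on $(-1,0)$. Hence
\[
E(\omega)=\sinh1\,\cosh1\,\bigl((\omega+1)^{-2}+(\omega-1)^{-2}\bigr),
\]
which has a simple zero at $\omega=i$. If smooth profiles with values in $[0,2]$ tend to the step in $L^1$, then $E$ converges locally uniformly on $\{\operatorname{Im}\omega>0\}$. This follows from the first order system for $(\zeta,H\zeta')$. By Hurwitz's theorem we may fix a smooth $U_+$ for which $E$ has a simple zero within $\epsilon/2$ of $i$. This zero depends holomorphically on $(\kappa,k_2,a^2)$ near $(-1,1,1)$.

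Now put $k(\sigma)=(h(\sigma_1-1),\,1+h\sigma_2)$. For a small fixed $r$ and all $h\le r$, we obtain modes
\[
e^{ik(\sigma)\cdot y_h-i\omega(\sigma)\tau}\,W(\sigma,y_3),\qquad|\omega(\sigma)-i|\le\epsilon .
\]
The functions $\omega$ and $W=(W_+,W_-)$ are holomorphic for $|\sigma_j|\le2r$, and each $y_3$-derivative of $W$ is uniformly bounded. For real $\sigma$ we have $|W^3_+|\ge(1-\epsilon)|\zeta|$, so $\|W\|_{L^2(-1,1)}\ge c$.

{\bf Step 2. Superposition.} For each integer $N\ge2$ there is $\theta\in C_c^\infty((-r,r)^2;[0,1])$, equal to $1$ on $[-\frac r2,\frac r2]^2$, with $|\p^\beta\theta|\le(CN)^{|\beta|}$ for $|\beta|\le N$; see \cite[Theorem 1.4.2]{Hor}. Put
\[
w^\flat=h\operatorname{Re}\int_{\R^2}\theta(\sigma)\,e^{ik(\sigma)\cdot y_h-i\omega(\sigma)\tau}\,W(\sigma,y_3)\,d\sigma .
\]
Plancherel's theorem gives the first two estimates. Multiplication by $\delta y_j$ corresponds to $iA^{-1}\p_{\sigma_j}$ acting on $\theta e^{-i\omega\tau}W$. Hence Cauchy's inequalities and Leibniz's rule give
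\[
\nn{(\delta y_j)^l\,\na^mw^\flat}_0\le C_m(CN/A)^le^{2\tau}\qquad(l\le N,\ j=1,2).
\]
Choose $N=\lfloor A/C'\rfloor$ with $C'$ large. The case $l=2$ gives the third estimate. The case $l=N$ gives
\[
\|w^\flat\|_{H^1(|y_h|\ge1/\delta)}\le Ce^{-c_1A+2\tau}.
\]

{\bf Step 3. The forcing.} With $d_\pm=u^0_\pm-U_\pm e_2$, the pair $w^\flat$ solves \eqref{lin} with
\[
f^\flat_\pm=\mathbb P\bigl(d_\mp\cdot\na w^\flat_\pm+w^\flat_\mp\cdot\na d_\pm\bigr).
\]
The fields $d_\pm$ are bounded in $W^{1,\infty}$. For $|y_h|\le1/\delta$ and $\tau\le A$, they and their gradients are smaller than any power of $\delta$, hence smaller than $e^{-c_1A}$. The last estimate follows.
\end{proof}

Our data will be $u(0)=u^0(0)+\eta w^\flat(0)$ with $\eta>0$. In the original variables, for every $s$,
\begin{equation}\label{data}
\|z_0\|_{H^s_2}\le C_sA(\delta+\eta\delta^{2-s}),\qquad\|\p_3z_0\|_{H^s_2}\le C_sA(1+\eta\delta^{1-s}).
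\end{equation}
Fix $C_2\ge1+\|\na u^0\|_{L^\infty}$ and $c_2=\min\{1,c_1/(C_2+3)\}$, both depending only on $\epsilon$.

\subsection{Proof of Theorem \ref{sharp}(i)}
Take $\epsilon=\frac1{10}$ and $\eta=A^{-1}\delta^{n-2}e^{-c_2A/4}$. If $c$ is small and $A_n$ is large, then \eqref{data} gives the stated bounds on the datum. It also gives $\Lambda\le CA$, with $C$ independent of $n$. Decreasing $c$, we have $\delta\Lambda e^{C_*\Lambda}\le1$. Thus \eqref{hyp} holds with $m=1$, and the solution is global.

Let $u^a=u^0+\eta w^\flat$. For $\tau\le A$ and small $c$ we have $\eta e^{2\tau}\le e^{-c_1A}$. Hence $\|\na u^a\|_{L^\infty}\le C_2$, and the residual is at most
\[
C\eta e^{-c_1A+2\tau}+C\eta^2e^{4\tau}\le C\eta e^{-c_1A+2\tau}.
\]
By \eqref{ws}, $\nn{u-u^a}_0\le C\eta$ at $\tau=c_2A$. At that time $\nn{\Pi u}_0\ge\eta e^{c_2A/2}$, provided $A$ is large. Now \eqref{back} gives $\|\p_2^nz(c_2)\|\ge2^{-n}e^{c_2A/4}\ge e^{cA}$.\qed

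\subsection{A nearly sharp bound for the linearized system}
From now on $A=K\log(1/\delta)$ and $\nu=1+2\epsilon$. Constants may also depend on $K$.

We call a family of functions on $[0,A]\times\Omega_1$ \emph{negligible} if all its norms $\nn\cdot_m$ are $O(\delta^N)$ for every $N$, uniformly in $\tau$. We call it \emph{$j$-localized} if each of these norms is bounded by a power of $1/\delta$ and, for some $C$, its part with horizontal frequencies $|k|>j+C\delta^{1/4}$ is negligible. The product of an $i$-localized and a $j$-localized family is $(i+j)$-localized. Derivatives and $\mathbb P$ preserve the property. If $g$ is $j$-localized, then
\begin{equation}\label{bern}
\nn{\na_hg}_m\le(j+C\delta^{1/4})\nn g_m+O(\delta^N)\qquad\text{for every }N .
\end{equation}

\begin{lemma}\label{howard}
Let $j\ge1$, and let $w$ solve \eqref{lin} on $[0,A]$. Suppose that $w(0)$ and $f$ are $j$-localized, and that $\nn{w(0)}_m\le C_m$ and $\nn f_m\le C_me^{j\nu\tau}$ for all $m$. Then $w$ is $j$-localized, and $\nn w_m\le C_m'e^{j\nu\tau}$ for all $m$.
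\end{lemma}
\begin{proof}
Define $X$ by $\cT_-X=w_-$ and $X(0)=0$. It is divergence free and tangent.

{\bf Step 1. Localization.} The triple $\mathbf w=(w_+,w_-,X)$ solves a system
\[
\p_\tau\mathbf w=h^{-1}\Sigma\,\p_1\mathbf w+B(\tau)\mathbf w+\mathbf f,\qquad\Sigma=\operatorname{diag}(1,-1,1).
\]
The standard $H^m$ energy estimate in $\Omega_1$ bounds its propagator by $C_me^{C_m\tau}$, independently of $h$. On $[0,A]$ this is a power of $1/\delta$. So negligible data and forcing produce negligible solutions, and we may truncate $\mathbf w(0)$ and $\mathbf f$ to $|k|\le j+C\delta^{1/4}$.

The operator $B$ enlarges the horizontal spectrum by at most $\delta^{1/2}$. Since $u^0$ is horizontal, $B$ involves only horizontal derivatives of $\mathbf w$, besides $\mathbb P$. It therefore has norm at most $C_m$ in $H^m$ on functions with spectrum in $|k|\le j+1$. Expand $\mathbf w$ in its Duhamel series with respect to $B$, and stop at the order $N=\lfloor\delta^{-1/4}\rfloor$. The partial sum has spectrum in $|k|\le j+(C+1)\delta^{1/4}$. The remainder solves the same system with zero data and a forcing of size $\delta^{-C_m}(C_mA)^N/N!$ in $H^m$, which is negligible. Hence $\mathbf w$ is $j$-localized.

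{\bf Step 2. The equation for $X$.} Subtracting the two equations \eqref{lin} gives $\cT_-w_+-\cT_+w_-=f_+-f_-$. Hence $Y=w_+-\cT_+X$ satisfies
\[
\cT_-Y=f_+-f_-,\qquad Y(0)=w_+(0)-w_-(0).
\]
This system is triangular. The component $Y^3$ solves a pure transport equation, and $Y^h$ is coupled to itself only through $\na_hu^0_-=O(\delta)$. Therefore $\nn Y_0\le Ce^{j\nu\tau}$. By \eqref{FR}, the equation for $w_-$ becomes
\begin{equation}\label{X}
T_+T_-X+\na q=g,\qquad g=f_--Y\cdot\na u^0_-,\qquad\nn g_0\le Ce^{j\nu\tau}.
\end{equation}

{\bf Step 3. The $L^2$ bound.} Let $v=\frac12(u^0_++u^0_-)$ and $b=h^{-1}e_1+\frac12(u^0_+-u^0_-)$. Both fields are horizontal and divergence free. As $T_+$ and $T_-$ commute,
\[
T_+T_-=(\p_\tau+v\cdot\na)^2-(b\cdot\na)^2 .
\]
Put $\mathcal E=\nn{\p_\tau X}_0^2+\nn{b\cdot\na X}_0^2-\nn{v\cdot\na X}_0^2$, and multiply \eqref{X} by $\p_\tau X$. The pressure and the term $2v\cdot\na\p_\tau X$ drop out. Since $|\p_\tau v|+|\p_\tau b|\le C/A$, we get
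\[
\mathcal E'\le\frac CA\nn{\na_hX}_0\bigl(\nn{\p_\tau X}_0+\nn{b\cdot\na X}_0+\nn{v\cdot\na X}_0\bigr)+2\nn g_0\nn{\p_\tau X}_0 .
\]
Let $\lambda=(1+\frac32\epsilon)j$. By \eqref{base} and \eqref{bern}, $\nn{v\cdot\na X}_0^2\le\lambda^2\nn X_0^2+1$ for small $\delta$. Thus
\[
\mathcal G:=\mathcal E+2\lambda^2\nn X_0^2+2\ \ge\ \nn{\p_\tau X}_0^2+\nn{b\cdot\na X}_0^2+\lambda^2\nn X_0^2+1 .
\]
In particular $4\lambda^2\nn X_0\nn{\p_\tau X}_0\le2\lambda\mathcal G$, and so
\[
\mathcal G'\le(2\lambda+C/A)\,\mathcal G+2\nn g_0\,\mathcal G^{1/2},\qquad\mathcal G(0)=\nn{w_-(0)}_0^2+2 .
\]
Since $\lambda+C/A\le j\nu-\epsilon/4$ for small $\delta$, we obtain $\mathcal G^{1/2}\le Ce^{j\nu\tau}$. The identities $w_-=\cT_-X$ and $w_+=\cT_+X+Y$ now give the claim for $m=0$.

{\bf Step 4. Higher derivatives.} Assume the claim for $m-1$. By \eqref{bern} and $\p_3w^3=-\na_h\cdot w^h$, it remains only to bound $\p_3^mw^h$. The field
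\[
\na q=-(I-\mathbb P)\bigl(u^0_-\cdot\na_hw_++w_-\cdot\na u^0_+\bigr)
\]
is $j$-localized, and is $O(e^{j\nu\tau})$ in $H^{m-1}$. By \eqref{bern}, $\na_h\p_3^mq=\na_h\p_3^{m-1}(\p_3q)$ is therefore $O(e^{j\nu\tau})$ in $L^2$. Applying $\p_3^m$ to the horizontal part of \eqref{lin}, we find
\[
T_\mp\p_3^mw^h_\pm+\p_3^mw^h_\mp\cdot\na_hu^0_\pm=O(e^{j\nu\tau})\quad\text{in }L^2 .
\]
Since $|\na_hu^0|\le C\delta$, Gronwall's inequality completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}(ii)}
Given $n$, choose in turn
\[
\epsilon=\frac1{20n},\qquad K=\frac n{c_2},\qquad A=K\log\frac1\delta,\qquad\eta=\delta^n .
\]
The bounds on the datum follow from \eqref{data}. Assume that the solution exists on $0\le t\le1$. Put $\rho(\tau)=\eta e^{\nu\tau}$, and define $\tau_*$ by $\rho(\tau_*)=\delta^{1/3}$. Then $\tau_*\le n\log(1/\delta)=c_2A$.

Let $w_1$ solve \eqref{lin} with $f=0$ and $w_1(0)=w^\flat(0)$. For $j\ge2$, let $w_j$ solve \eqref{lin} with zero datum and
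\[
f_\pm=-\mathbb P\sum_{i=1}^{j-1}w_{i,\mp}\cdot\na w_{j-i,\pm}.
\]
By Lemma \ref{howard} and induction, $w_j$ is $j$-localized and $\nn{\eta^jw_j}_m\le C_{j,m}\rho^j$.

Fix an integer $J\ge C_2$, and set $u^a=u^0+\sum_{j=1}^J\eta^jw_j$. On $[0,\tau_*]$ we have $\|\na u^a\|_{L^\infty}\le C_2$ for small $\delta$, and the residual is at most $C\rho^{J+1}$ in $L^2$. Since $(J+1)\nu>C_2$, inequality \eqref{ws} gives $\nn{u-u^a}_0\le C\rho^{J+1}$. Hence
\[
\nn{u-u^0-\eta w_1}_0\le C\delta^{2/3}\qquad\text{at }\tau=\tau_* .
\]
The $L^2$ energy estimate for \eqref{lin} and Lemma \ref{packet} give, for $\tau\le c_2A$,
\[
\nn{w_1-w^\flat}_0\le Ce^{-c_1A+(C_2+3)\tau}\le C .
\]
Finally,
\[
\eta e^{(1-\epsilon)\tau_*}=\delta^{1/3}e^{-3\epsilon\tau_*}\ge\delta^{1/3+3\epsilon n}=\delta^{29/60}.
\]
Since $\Pi u^0=0$ and $\Pi w^\flat=w^\flat$, we conclude that, for small $\delta$,
\[
\nn{\Pi u(\tau_*)}_0\ge c\,\delta^{29/60}-C\delta^n-C\delta^{2/3}\ge\delta^{1/2}.
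\]
By \eqref{back} with $s=3$, we have $\|\p_2^3z(t_*)\|\ge\delta^{-1/2}$ at $t_*=\tau_*/A\le1$.\qed

\subsection{Proof of Corollary \ref{threshold}}
If $\Lambda_\delta\le K\log(1/\delta)$ for small $\delta$, choose $m>C_*K$. Then $(\delta\Lambda_\delta)^me^{C_*\Lambda_\delta}\to0$, and Theorem \ref{main} applies with $k=m$.

Otherwise $\limsup_{\delta\to0}\Lambda_\delta/\log(1/\delta)=\infty$. For each $n\ge4$ we can then choose $\delta_n$, decreasing to $0$, so that the datum of Theorem \ref{sharp}(ii) satisfies $\|z_0\|_{X^n}\le\varepsilon_0/n$ and $\Lambda(z_0)\le\Lambda_{\delta_n}$. Use this datum for $\delta=\delta_n$, and the zero datum for all other $\delta$.\qed

\end{document}
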